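# A Gosper algorithm for bivariate hypergeometric terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Singer characterized the bivariate rational functions that are sums of two (q-)differences. We solve the same decision problem for all bivariate hypergeometric, q-hypergeometric and mixed terms. The main step is an effective bound on the poles that a certificate may need although they do not occur in the summand. The algorithm extends to any number of variables when the non-rational factor of the summand has shift quotients depending on at most two integer linear forms or monomials.

## 1. Introduction

Let $F$ be an explicitly given finitely generated extension of $\mathbb Q$, and let $q\in F^*$ not be a root of unity. Put $K=F(x_1,\dots,x_n)$. The automorphism $\sigma_i$ fixes $F$ and all $x_j$ with $j\ne i$. It sends $x_i$ either to $x_i+1$ or to $qx_i$, and we call $x_i$ *additive* or *multiplicative* accordingly. Let $G=\langle\sigma_1,\dots,\sigma_n\rangle\cong\mathbb Z^n$, and write $\Delta_\gamma=\gamma-1$ for $\gamma\in G$.

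A *hypergeometric term* $H$ is specified by its quotients $\rho_i=\sigma_iH/H\in K^*$, subject to $\rho_i\,\sigma_i(\rho_j)=\rho_j\,\sigma_j(\rho_i)$. The group $G$ acts on the one-dimensional $K$-space $M=KH$ by
$$\gamma(fH)=\gamma(f)\rho_\gamma H,\qquad \rho_{\sigma_i}=\rho_i,\qquad \rho_{\gamma\delta}=\rho_\gamma\,\gamma(\rho_\delta)=\rho_\delta\,\delta(\rho_\gamma).\tag{1}$$
An element $T\in M$ is *summable* if $T=\sum_i\Delta_{\sigma_i}g_i$ for some *certificates* $g_i\in M$. Equivalently, $T\in IM$, where $I$ is the augmentation ideal of $F[G]$.

### Previous results

For $n=1$, summability is decided by Gosper's algorithm [12] and its q-analogue.

For $n\ge2$, the known complete solutions concern rational functions. Chen and Singer [10] treated $n=2$, with algorithmic improvements by Hou and Wang [13]. Chen, Du and Fang [5] treated any number of additive variables. The strongest result I know is that of Chen, Du, Fang and Wang [6] (2026). It allows any number of variables of both kinds and covers exactly the case in which **all $\rho_i$ are constants**.

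For bivariate hypergeometric terms, Chen, Hou and Mu [7] bounded some of the denominator factors of the certificates, under extra hypotheses on those certificates. This gives a heuristic but not a decision procedure. The hypergeometric problem is the stated motivation of [10]. It is Problem 9 of Chen and Kauers [9], and [6] presents the rational case as a step towards it.

### New results

Consider the following condition.

> **(R)** All $\rho_i$ lie in $F(u_1,u_2)$, where each $u_j$ is an integer linear form in the additive variables or a Laurent monomial in the multiplicative variables.

For $n\le2$, condition (R) always holds.

**Theorem 1.** *There is an algorithm which, given $H$ satisfying (R) and arbitrary $T_1,\dots,T_r\in KH$, computes a basis of*
$$\{c\in F^r:\ c_1T_1+\dots+c_rT_r\text{ is summable}\},$$
*together with certificates. In particular, summability is decidable for every bivariate hypergeometric, q-hypergeometric or mixed term.*

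No properness or holonomicity is assumed. Theorem 1 settles Problem 9 of [9] in two variables. For every $n$ it contains the decidability results of [5, 6, 10, 13] as the case of constant $\rho_i$. I do not settle the problem for $n\ge3$ without (R), and I make no complexity claim.

**Corollary 2.** *For a hypergeometric term $T(m,x,y)$ and $r\ge0$, one can compute all telescopers of order at most $r$, that is, all $L=\sum_{i\le r}c_i(m)\sigma_m^i$ with $LT=\Delta_{\sigma_x}g+\Delta_{\sigma_y}h$ for rational multiples $g,h$ of $T$. Hence a telescoper of minimal order can be computed whenever a telescoper exists.*

This is Theorem 1 over $F(m)$, applied to $T,\sigma_mT,\dots,\sigma_m^rT$.

**Theorem 3.** *Let $n=2$, and suppose that no nonzero element of $M$ is fixed by an element $\gamma\neq1$ of $G$. Then the Wilf–Zeilberger pairs*
$$\{(g,h)\in M^2:\ \Delta_{\sigma_1}g+\Delta_{\sigma_2}h=0\},$$
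*modulo the trivial pairs $(\Delta_{\sigma_2}U,-\Delta_{\sigma_1}U)$, form a finite-dimensional space. A basis over $\overline F$ can be computed.*

Rational Wilf–Zeilberger pairs were described by Chen [4].

The paper [10] also treats two multiplicative variables with $q^m=1$. That case is immediate for hypergeometric terms too. The operators $\sigma_i^m$ then act on $M$ as multiplication by rational functions. If one of these functions is not $1$, every element is summable. Otherwise $G$ acts through a finite group, and $T$ is summable if and only if $\sum_{0\le i,j<m}\sigma_1^i\sigma_2^jT=0$.

The proof of Theorem 1 uses discrete residues, as in [10]. The new ingredient is Section 3, which determines where a certificate can have unexpected poles and bounds their orders.

## 2. Preliminaries

### 2.1 Algorithmic tools

Over finitely generated fields one can factor polynomials, and one can decide whether an element is a power of $q$ and find the exponent. We also use Abramov's algorithm [1].

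> **(A)** Let $C$ be such a field, and let $L\ne0$ be a linear difference or q-difference operator over $C(t)$. Given $b_1,\dots,b_r\in C(t)$, one can compute a basis of the finite-dimensional $C$-space of all $(u,c)\in C(t)\times C^r$ with $Lu=\sum c_ib_i$.

This proves Theorem 1 for $n=1$. The case $n=0$ is linear algebra.

Write $G=G_+\times G_\times$ for the additive and multiplicative parts. Any bases of these two lattices become the standard generators if we take the dual linear forms and monomials as variables. We call this a *unimodular change*. It does not alter $IM$.

The next lemma is known [5, 6]. We include the short argument.

**Lemma 4.** *For nonzero polynomials $p,p'$, one can decide whether $\gamma p\in F^*p'$ for some $\gamma\in G$, and find such a $\gamma$. The group $G_p=\{\gamma:\gamma p\in F^*p\}$ is computable. It is the product of a saturated sublattice of $G_+$ and a saturated sublattice of $G_\times$.*

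*Proof.* Write $p=\sum_e c_ep_e(\mathbf x)\mathbf y^e$, where $\mathbf x$ and $\mathbf y$ are the additive and multiplicative variables, $c_e\in F^*$, and each $p_e$ is monic for a fixed monomial order. Write $p'$ similarly. For $\gamma=(\alpha,\beta)\in G_+\times G_\times$, we have $\gamma p\in F^*p'$ exactly when:

- the same exponents $e$ occur in $p$ and $p'$;
- $q^{\beta\cdot e}c_e/c'_e$ is independent of $e$;
- $p_e(\mathbf x+\alpha)=p'_e(\mathbf x)$ for all $e$.

The second condition is either unsatisfiable or a linear Diophantine system in $\beta$. Over $\overline F$, the third defines the empty set or a coset of the linear space $\{\alpha:\sum_i\alpha_i\partial_ip_e=0\text{ for all }e\}$. Linear equations for this coset are obtained from the radical of the defining ideal, so its integer points are computable. For $p=p'$ both systems are homogeneous linear, which gives the last assertion. ∎

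### 2.2 Curves and lines

From here through Section 5 we take $n=2$, with variables $x,y$ and operators $\sigma,\tau$.

We also replace $F$ by $\overline F$. This is harmless because $M/IM$ commutes with algebraic extension of constants. The reduced echelon basis of the space in Theorem 1 is therefore defined over the original field, and certificates descend by taking normalized traces. Each computation takes place in a finite extension.

Let $\mathcal O$ be $F[x,y]$ with the multiplicative variables inverted, and let $X$ be the corresponding surface. A *curve* is an irreducible element of $\mathcal O$ up to units, identified with its zero set. Each curve $p$ gives a valuation $v_p$ of $K$. The group $G$ acts on curves and, compatibly and freely, on the points of $X$.

A *line* is a curve with nontrivial stabilizer $G_p$. A curve fixed by $\gamma\ne1$ is the Zariski closure of the $\langle\gamma\rangle$-orbit of any of its points. So the lines are as follows, with $a,b$ coprime integers:

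- $ax+by=c$, if both variables are additive;
- $x^ay^b=c$, if both are multiplicative;
- $x=c$ and $y=c$, in the mixed case.

In the mixed case we have used that the sequences $(i)_{i}$ and $(q^i)_{i}$ are algebraically independent.

The stabilizer of a line is generated by a primitive element $\gamma$ and is called its *direction*. Lines with the same direction are *parallel*. Distinct parallel lines are disjoint, and nonparallel lines meet in a nonempty finite set.

For each direction, a unimodular change gives *adapted coordinates* $(t,w)$ with $\gamma w=w$ and $\gamma t=t+1$ or $qt$. The lines of that direction are $w=c$. The $G$-orbit of a line is a copy of $\mathbb Z$, and every other orbit of curves is a copy of $\mathbb Z^2$.

### 2.3 Invariant valuations on $M$

The following is a version of the Ore–Sato theorem (see [2]).

**Lemma 5.** *After replacing $H$ by a computable rational multiple, there is a computable function $o$ from curves to $\mathbb Z_{\ge0}$ with the following properties.*

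1. *The valuations $v_p(fH):=v_p(f)+o(p)$ satisfy $v_{\gamma p}(\gamma U)=v_p(U)$ for all $U\in M$ and $\gamma\in G$.*
2. *The function $o$ vanishes outside finitely many orbits of lines. On each of these orbits, identified with $\mathbb Z$, it is zero on a half-line and a positive constant on the complement.*

*Proof.* Property 1 says that
$$v_{\gamma p}(\rho_\gamma)=o(p)-o(\gamma p).\tag{2}$$
Suppose $\gamma p=p$. Taking valuations at $\delta p$ in (1) gives $v_{\delta p}(\rho_\gamma)=v_p(\rho_\gamma)$ for every $\delta$. The orbit of $p$ is infinite, so $v_p(\rho_\gamma)=0$.

Choose a curve $p_0$ in each orbit. By this observation and (1), the formula $o(\gamma p_0)=-v_{\gamma p_0}(\rho_\gamma)$ is well defined and satisfies (2). We may still add a constant to $o$ on each orbit.

On orbits containing no zero or pole of $\rho_\sigma$ or $\rho_\tau$, we have $o=0$. Finitely many orbits remain, and Lemma 4 locates the zeros and poles in them. On an orbit $\mathbb Z^2$, equation (2) shows that $o$ is constant outside a box; subtract that constant. On an orbit $\mathbb Z$, it is constant near each end; subtract the smaller of the two constants.

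Finally, replacing $H$ by $p^eH$ adds $e$ to $o(p)$ and changes no other value. Finitely many such replacements give property 2. ∎

We call all lines in the orbits of property 2 *gamma lines*, and let $s$ be the number of their directions. For example, for $H=1/(x!\,y!)$ they are the lines $x\in\mathbb Z$ and $y\in\mathbb Z$, and $s=2$. By (2),
$$\text{every zero or pole of }\rho_\gamma\text{ is a gamma line not fixed by }\gamma.\tag{3}$$
A *pole* of $U\in M$ is a curve $p$ with $v_p(U)<0$. Since $o\ge0$, each $U$ has finitely many poles.

## 3. Resonant lines

For a line $p$ with $G_p=\langle\gamma\rangle$, define
$$\mu(p)=\sup_{0\ne U\in M}\bigl(v_p(\gamma U-U)-v_p(U)\bigr)\in\mathbb Z_{\ge0}\cup\{\infty\}.$$
This is independent of the choice of generator and constant on orbits. We call $p$ *resonant* if $\mu(p)>0$.

In adapted coordinates the equation $w-c$ of $p$ is fixed by $\gamma$, so we may multiply $U$ by its powers. Hence
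$$\mu(p)\ge d\iff v_p\bigl(\rho_\gamma\,\gamma(f)/f-1\bigr)\ge d\ \text{ for some }f\in K\text{ with }v_p(f)=0.\tag{4}$$

A direction $\langle\gamma\rangle$ is *degenerate* if $\gamma$ fixes a nonzero element of $M$. All lines of a degenerate direction have $\mu=\infty$.

**Lemma 6.** *Let $\xi$ be a point of a line $p$. If exactly $d\ge1$ gamma lines other than $p$ pass through $\xi$, then $\mu(p)\le d-1$.*

*Proof.* Take adapted coordinates $(t,w)$ and introduce formal coordinates $z,\varepsilon$ at $\xi$. Put $t=t(\xi)+z$ if $t$ is additive and $t=t(\xi)\exp z$ if it is multiplicative. Define $\varepsilon$ from $w$ in the same way. This embeds the valuation ring of $p$ in $F((z))[[\varepsilon]]$, and $v_p$ becomes the order in $\varepsilon$.

For $l\ge0$ and $v_p(f)=0$, let
$$\lambda_l(f)=\text{the coefficient of }z^{-l-1}\varepsilon^l\text{ in }\partial_zf/f.$$
Then $\lambda_l(ff')=\lambda_l(f)+\lambda_l(f')$. Moreover $\lambda_l(f)=0$ if $f$ is regular and nonzero at $\xi$, and also if $v_p(f-1)>l$.

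The equation of a line $L\ne p$ through $\xi$ is a unit of $F[[z,\varepsilon]]$ times $z-a_L\varepsilon$, with $a_L\in\mathbb Q$. Distinct lines through $\xi$ have distinct directions, hence distinct $a_L$. Expanding $1/(z-a_L\varepsilon)$ gives $\lambda_l(L)=a_L^{\,l}$, where $0^0=1$.

Now put
$$\Lambda_l(f)=\sum_{i\in\mathbb Z}\lambda_l(\gamma^if).$$
The sum is finite, because the points $\gamma^i\xi$ are distinct and the zeros and poles of $f$ meet $p$ in finitely many points. The map $\Lambda_l$ sends products to sums, satisfies $\Lambda_l(\gamma f)=\Lambda_l(f)$, and vanishes when $v_p(f-1)>l$. So if $\mu(p)\ge d$, then (4) gives
$$\Lambda_l(\rho_\gamma)=0\qquad(0\le l<d).\tag{5}$$

On the other hand, (3) gives $\Lambda_l(\rho_\gamma)=\sum_Le_La_L^{\,l}$. Here $L$ runs over the $d$ gamma lines in the statement, and by (2),
$$e_L=\sum_{i\in\mathbb Z}v_{\gamma^iL}(\rho_\gamma)=\sum_{i\in\mathbb Z}\bigl(o(\gamma^{i-1}L)-o(\gamma^iL)\bigr).$$
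Since $\gamma$ does not fix $L$, the lines $\gamma^iL$ run to opposite ends of the orbit of $L$ as $i\to\pm\infty$. Thus $e_L\ne0$ by Lemma 5. This contradicts (5), since the Vandermonde matrix $(a_L^{\,l})_{0\le l<d}$ is invertible. ∎

Let $\mathcal C$ be the set of points lying on two distinct gamma lines. If $L,L'$ are not parallel, then $G_LG_{L'}$ has finite index in $G$, so the pairs $(\delta L,\delta'L')$ form finitely many $G$-orbits. Hence $\mathcal C/G$ is finite and computable. Put $\nu=|\mathcal C/G|$.

**Theorem 7.** *One can compute a finite set $\mathcal R$ of $G$-orbits containing every resonant line of nondegenerate direction. Each such line satisfies $\mu(p)\le\mu_0:=\max(1,s-1)$.*

*Proof.* Let $p$ be such a line, with $G_p=\langle\gamma\rangle$.

*Case 1: some gamma line is not parallel to $p$.* It meets $p$, and at most $s$ gamma lines pass through any point. So Lemma 6 gives $\mu(p)\le s-1$, and in particular $s\ge2$. Since $\mu(p)>0$, Lemma 6 also shows that every intersection point of $p$ with a nonparallel gamma line belongs to $\mathcal C$.

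Let $L$ be any gamma line not parallel to $p$, with $G_L=\langle\gamma_L\rangle$. Let $\delta_1,\dots,\delta_m$ represent $G/G_pG_L$, so that $m=|\det(\gamma,\gamma_L)|$. Choose points $\xi_i\in p\cap\delta_iL\subseteq\mathcal C$.

These points lie in distinct $G$-orbits. Indeed, suppose $\delta\xi_i=\xi_j$. Parallel lines with a common point coincide, so $\delta p=p$ and $\delta\delta_iL=\delta_jL$. Therefore $\delta_i\delta_j^{-1}\in G_pG_L$, and $i=j$. It follows that
$$|\det(\gamma,\gamma_L)|\le\nu\quad\text{for every gamma line }L,\tag{6}$$
the inequality being trivial when $L$ is parallel to $p$.

As $s\ge2$, condition (6) confines $\gamma$ to an explicit finite set. The orbit of $p$ is determined by $\gamma$ and the class in $\mathcal C/G$ of one of its points. This gives a finite computable list.

*Case 2: all gamma lines, if there are any, are parallel to $p$.* By (3), $\rho_\gamma$ is a unit of $\mathcal O$. In adapted coordinates, write $p=w-c$ and $\rho_\gamma=\kappa t^aw^b$, where an additive variable has exponent zero.

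By (4), $\kappa c^bt^a=\bar f/\gamma\bar f$ for some $\bar f\in F(t)^*$. Comparing leading terms in $t$ gives
$$a=0,\qquad \kappa c^b=q^e\tag{7}$$
for some $e\in\mathbb Z$, with $e=0$ if $t$ is additive. If $b=0$, then $\gamma$ fixes $t^{-e}H$, contrary to nondegeneracy. So $b\ne0$, and $w$ is multiplicative.

Take $\delta\in G$ with $\delta t=t$ and $\delta w=qw$. By (1), $\gamma(\rho_\delta)/\rho_\delta=q^b\neq1$. Comparing leading terms in $t$ shows that $t$ is multiplicative too. For a given direction, (7) leaves finitely many computable values of $c$ modulo $q^{\mathbb Z}$, that is, finitely many orbits.

Next we show $\mu(p)=1$. Otherwise $\rho_\gamma\gamma(f)/f\equiv1\pmod{p^2}$ with $v_p(f)=0$. Apply $w\partial_w\log$ and restrict to $p$. This gives $b+\psi(qt)-\psi(t)=0$ for some $\psi\in F(t)$. The constant term of the Laurent expansion at $t=0$ gives $b=0$, a contradiction.

It remains to list the possible directions. If $s=1$, there is only one. If $s=0$, then
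$$\rho_\sigma=\kappa_1x^{\alpha}y^{\beta},\qquad\rho_\tau=\kappa_2x^{\beta'}y^{\alpha'},$$
and (1) forces $\beta=\beta'$. For $\gamma=\sigma^i\tau^j$, the quotient $\rho_\gamma$ is a constant times $x^{\alpha i+\beta j}y^{\beta i+\alpha'j}$. Computing $\gamma(\rho_\gamma)/\rho_\gamma$ in both coordinate systems gives
$$\alpha i^2+2\beta ij+\alpha'j^2=a=0.$$
This quadratic form is nonzero because $b\ne0$. So at most two directions occur. ∎

The bound $s-1$ is attained for every $s\ge2$. The term $\prod_{j=0}^{s-1}\Gamma(x+jy)^{(-1)^j\binom{s-1}{j}}$ has $\rho_\sigma=1+O(y^{s-1})$, so the line $y=0$ has $\mu=s-1$.

## 4. Bounding the certificates

Put $k=F(x)$. Let $R=k[y]$ if $y$ is additive, and $R=k[y,y^{-1}]$ otherwise. The lines $x=c$ are *vertical*. The nonvertical curves are the primes of $R$, and $\langle\tau\rangle$ acts freely on them. A $G$-orbit of nonvertical lines is a finite union of $\tau$-orbits.

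For nonvertical $p$, let $Q_p=M/\{U:v_p(U)\ge0\}$. The class $[U]_p$ of $U$ has *order* $\max(0,-v_p(U))$. Define the discrete residue
$$\operatorname{res}_pU=\sum_{i\in\mathbb Z}[\tau^iU]_p\in Q_p.$$
This is a finite sum, and $\operatorname{res}_p$ vanishes on $\Delta_\tau M$. Each $\gamma\in G$ induces an order-preserving bijection $Q_p\to Q_{\gamma p}$, and $\operatorname{res}_{\gamma p}(\gamma U)=\gamma\operatorname{res}_pU$. In particular, the order of $\operatorname{res}_pU$ depends only on the $\tau$-orbit of $p$.

A *bound* is a $\tau$-invariant function $B$ from nonvertical curves to $\mathbb Z_{\ge0}$, supported on finitely many $\tau$-orbits. We say that $U$ *obeys* $B$ if $\operatorname{res}_pU$ has order at most $B(p)$ for every nonvertical $p$.

Given $T_1,\dots,T_r$, we define a computable bound $B$. For a nonvertical $G$-orbit $O$, let $m_O\ge0$ be the largest pole order of the $T_i$ on $O$.

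- If $O$ consists of lines, put $B=m_O+\mu_0$ on $O$ when $O\in\mathcal R$, and $B=m_O$ otherwise.
- If $O\cong\mathbb Z^2$, choose $p\in O$ and $J\ge0$ such that all poles of the $T_i$ in $O$ lie in $\{\sigma^i\tau^jp:0\le i\le J,\ j\in\mathbb Z\}$. Put $B=m_O$ on this set and $B=0$ on the rest of $O$.

**Theorem 8.** *Let $T=\sum c_iT_i$ with $c_i\in F$, and suppose $T=\Delta_\sigma g+\Delta_\tau h$. Then $g,h$ can be chosen so that $g$ obeys $B$. If no direction is degenerate, then every such $g$ obeys $B$.*

*Proof.* For every nonvertical $p$,
$$\operatorname{res}_{\sigma p}g=\sigma\operatorname{res}_pg-\operatorname{res}_{\sigma p}T.\tag{8}$$
We treat the orbits $O$ separately. Only finitely many of them contain a pole of $g$.

*Orbits $O\cong\mathbb Z^2$.* The curves $\sigma^ip$ lie in distinct $\tau$-orbits, so $\operatorname{res}_{\sigma^ip}g=0$ for large $|i|$. Applying (8) from both ends shows that this residue vanishes for $i<0$ and for $i\ge J$. In between, (8) shows that its order is at most $m_O$.

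*Orbits of lines.* Let $p\in O$ and $G_p=\langle\gamma\rangle$, with $\gamma=\sigma^a\tau^b$ and $a>0$. Put $P=1+\sigma+\dots+\sigma^{a-1}$. Modulo $\Delta_\tau M$,
$$PT\equiv(\sigma^a-1)g\equiv(\gamma-1)g.$$
Therefore $(\gamma-1)\operatorname{res}_pg=\operatorname{res}_p(PT)$ has order at most $m_O$. Suppose that $\operatorname{res}_pg=[U]_p$ has order $e>m_O$. Then
$$v_p(U)=-e,\qquad v_p(\gamma U-U)\ge-m_O,\tag{9}$$
so $e\le m_O+\mu(p)$. If the direction is nondegenerate, Theorem 7 gives $e\le B(p)$.

If the direction is degenerate, we modify $g$. Take $U_0\ne0$ fixed by $\gamma$, and adapted coordinates with $p=w-c$. The poles of $U_0$ form a finite $\gamma$-stable set. Each is therefore fixed by a nonzero power of $\gamma$, and so is parallel to $p$. After multiplying $U_0$ by a polynomial in $w$, we may assume that it has no poles.

Write $U=f\,(w-c)^{-j}U_0$ with $v_p(f)=0$. By (9), the restriction of $f$ to $p$ is fixed by $\gamma$, so it is a constant $\kappa$. The element $\theta=\kappa(w-c)^{-j}U_0$ is fixed by $\gamma$, has $p$ as its only pole, and satisfies $v_p(U-\theta)>-e$. Moreover,
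$$\Delta_\sigma(P\theta)=(\sigma^a-1)\theta=(\tau^{-b}-1)\theta\in\Delta_\tau M.$$
So we may replace $g$ by $g-P\theta$ and adjust $h$.

The curves $p,\sigma p,\dots,\sigma^{a-1}p$ lie in distinct $\tau$-orbits, so $\operatorname{res}_p(P\theta)=[\theta]_p$. The replacement thus lowers the order of $\operatorname{res}_pg$ and changes no residue outside $O$. Repeat until this order is at most $m_O$. By (8), the same bound then holds throughout $O$. ∎

The next lemma uses the reduction ideas of Abramov and Petkovšek [3] and of Chen, Huang, Kauers and Li [8].

**Lemma 9.** *Given a bound $B$, one can compute a finite-dimensional $k$-subspace $W\subset M$ such that every element obeying $B$ lies in $W+\Delta_\tau M$.*

*Proof.* Let
$$N_B=\{U\in M: v_p(U)\ge-B(p)\text{ for all nonvertical }p\}.$$
This space is stable under $\tau^{\pm1}$. For $U=fH$ and nonvertical $p$, write $U_p=f_pH$, where $f_p$ is the $p$-part of the partial fraction expansion of $f$ over $k$. Since $o\ge0$, we have $[U_p]_p=[U]_p$, and $U_p$ has no nonvertical pole other than $p$. Let $U$ obey $B$.

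*Step 1: reduction to $N_B$.* Choose a representative $p$ in each $\tau$-orbit. Replacing $U$ by $U-U_{\tau^ip}+\tau^{-i}U_{\tau^ip}$ moves a pole from $\tau^ip$ to $p$ and preserves the class modulo $\Delta_\tau M$. After finitely many such moves, all nonvertical poles are representatives. Then $[U]_p=\operatorname{res}_pU$ at each representative, so $U\in N_B$.

*Step 2: a common denominator.* The nonvertical gamma lines and the support of $B$ form finitely many $\tau$-orbits. If $fH\in N_B$, every nonvertical pole of $f$ lies in one of them. Choose in each an interval $\{\tau^ip:|i|\le J'\}$, so that the union $S$ of these intervals contains all nonvertical poles of $\rho_\tau$ and $\rho_{\tau^{-1}}$.

Suppose $U=fH\in N_B$ and $f$ has a pole at $p'=\tau^ip$ with $i>J'$. Then $U_{p'}\in N_B$, and we replace $U$ by $U-U_{p'}+\tau^{-1}U_{p'}\in N_B$. This removes the pole of $f$ at $p'$, and can create nonvertical poles only at $\tau^{-1}p'$ and in $S$. For $i<-J'$, use $\tau$ instead of $\tau^{-1}$. Working from the outermost poles inwards, we reach
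$$U\in RH',\qquad H'=H\Big/\prod_{p\in S}p^{\,o(p)+B(p)}.$$

*Step 3: the numerator.* Write $\tau H'/H'=a/\tau(b)$ with nonzero $a=\sum a_iy^i$ and $b=\sum b_iy^i$ in $k[y]$. Then
$$\Delta_\tau(by^jH')=\phi_jH',\qquad\phi_j=a\,\tau(y^j)-b\,y^j.$$
Put $d=\max(\deg a,\deg b)$.

Let $y$ be additive and $j\ge0$. If $a_d\ne b_d$, then $\deg\phi_j=j+d$. If $a_d=b_d$, then $\deg\phi_j\le j+d-1$, and the coefficient of $y^{j+d-1}$ is $ja_d+a_{d-1}-b_{d-1}$. This vanishes for at most one $j$.

Let $y$ be multiplicative and $j\in\mathbb Z$, and let $d'$ be the least exponent occurring in $a$ or $b$. The exponents of $\phi_j$ lie in $[j+d',j+d]$. The two extreme coefficients are $a_{d'}q^j-b_{d'}$ and $a_dq^j-b_d$, and each vanishes for at most one $j$.

The exceptional values of $j$ are computable. So there is a computable $D$ such that every element of $R$ reduces, modulo the $\phi_j$, to a combination of the monomials $y^i\in R$ with $|i|\le D$. Let $W$ be spanned by the corresponding $y^iH'$. ∎

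## 5. The algorithm in two variables

**Proof of Theorem 1 for $n=2$.** Put $V=M/\Delta_\tau M$. This is a $k$-space on which $\sigma$ acts as a semilinear bijection. All $k$-linear relations among finitely many classes $f_iH$ in $V$ can be computed by applying (A), with constant field $k$, to
$$\rho_\tau\,\tau(u)-u=\sum a_if_i.$$

Compute $B$ and $W$ as in Section 4, and a basis $E_1,\dots,E_d$ of the image of $W$ in $V$. By Theorem 8 and Lemma 9, $\sum c_iT_i$ is summable if and only if there is $u\in k^d$ with
$$\sum_j\sigma(u_j)\,\sigma E_j=\sum_ju_jE_j+\sum_ic_iT_i\quad\text{in }V.\tag{10}$$
In a basis of the span of these finitely many classes, (10) reads
$$A_1\sigma(u)=A_0u+Cc,\tag{11}$$
with computable matrices over $k$. The $\sigma E_j$ are linearly independent, so $A_1$ has a left inverse. Hence (11) implies $\sigma(u)=A'u+C'c$ for computable matrices $A',C'$.

Iterating, and using $\sigma(c)=c$, we express $u_j,\sigma u_j,\dots,\sigma^{d+r}u_j$ as $k$-linear forms in the $d+r$ entries of $(u,c)$. These $d+r+1$ forms are dependent. We obtain a nonzero scalar operator that annihilates $u_j$ for every solution of (11).

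By (A), each $u_j$ therefore lies in a computable finite-dimensional $F$-space. Substituting general elements of these spaces turns (11) into a finite linear system over $F$. Its solutions give all pairs $(u,c)$, and projection to $c$ gives the required space. A lift of $\sum u_jE_j$ is a certificate $g$, and (A) then finds $h$. ∎

**Proof of Theorem 3.** The hypothesis is preserved under algebraic extension of constants. It implies that $\Delta_\tau$ is injective and that no direction is degenerate.

The map $(g,h)\mapsto[g]$ sends the space of pairs onto the kernel of $\Delta_\sigma$ on $V$. If $g=\Delta_\tau U$, then $\Delta_\tau(h+\Delta_\sigma U)=0$, so the pair is trivial. Thus the quotient in Theorem 3 is isomorphic to this kernel.

By Theorem 8 with $T=0$ and Lemma 9, the kernel lies in the image of $W$. It is therefore the solution space of (11) with $r=0$, which is finite-dimensional and was computed above. ∎

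## 6. Any number of variables

We finish the proof of Theorem 1 by induction on $n$, simultaneously for all finitely generated fields $F$. The argument adapts the orbital decomposition of [5, 6].

Let $n\ge3$. In one of the lattices $G_+$ and $G_\times$, fixing $u_1$ and $u_2$ imposes fewer linear conditions than the rank. So a primitive element of that lattice fixes both. After a unimodular change we may take this element to be $\sigma_n$.

Put $z=x_n$ and $K'=F(x_1,\dots,x_{n-1})$. All $\rho_\gamma$ lie in the $G$-stable field $F(u_1,u_2)\subseteq K'$. By (1), $\rho_n$ is fixed by $G$, so $\rho_n=\kappa\in F^*$.

Partial fractions in $z$ over $K'$ give
$$M=M_\infty\oplus\bigoplus_pM(p).$$
Here $M_\infty=K'[z]H$ if $z$ is additive, and $M_\infty=K'[z,z^{-1}]H$ otherwise. The index $p$ runs over irreducible polynomials involving $z$, up to scalars, with $p=z$ excluded in the multiplicative case. The space $M(p)$ consists of the elements $(a/p^j)H$ with $a\in K'[z]$ and $\deg_za<\deg_zp^j$.

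Because $\rho_\gamma\in K'$, the space $M_\infty$ is $G$-stable and $\gamma M(p)=M(\gamma p)$. Summability can therefore be tested separately on $M_\infty$ and on the sum over each orbit.

*The summand $M_\infty$.* If $z$ is additive, then $\kappa\sigma_n-1$ is surjective on $K'[z]$, so every element is summable.

If $z$ is multiplicative, then $M_\infty$ is the direct sum of the $G$-stable spaces $K'z^iH$, and $\Delta_{\sigma_n}$ acts on $K'z^iH$ as the scalar $\kappa q^i-1$. If this scalar is nonzero, every element of that summand is summable. If it is zero, we have a summability problem in $n-1$ variables for the term $z^iH$, which satisfies (R).

*The orbit of $p$.* By Lemma 4, the component of each $T_i$ in this orbit can be written as $\sum_j\gamma_jU_{ij}$ with $U_{ij}\in M(p)$. Modulo $IM$ it equals $T_i'=\sum_jU_{ij}\in M(p)$. Let $I_p$ be the augmentation ideal of $F[G_p]$. We claim that for $U\in M(p)$,
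$$U\in IM\iff U\in I_pM.\tag{12}$$

The implication from right to left is clear. For the converse, define a linear map $\pi:M\to M(p)/I_pM(p)$ by $\pi(U')=[\gamma^{-1}U']$ on $M(\gamma p)$, and by zero on all other summands. It is well defined and $G$-invariant, so it kills $IM$. Thus $U\in IM\cap M(p)$ implies $U\in I_pM(p)$, which proves (12).

The subgroup $G_p$ is saturated and does not contain $\sigma_n$, so its rank $m$ is less than $n$. By Lemma 4, a unimodular change makes $G_p=\langle\sigma_1,\dots,\sigma_m\rangle$. The right side of (12) is then a summability problem in $m$ variables over $F_1=F(x_{m+1},\dots,x_n)$. Condition (R) still holds, since each $u_j$ becomes a linear form plus an element of $F_1$, or a monomial times an element of $F_1$.

By induction we can compute all $c\in F_1^r$ with $\sum c_iT_i'\in I_pM$. To intersect this space with $F^r$, clear denominators in its defining equations and compare coefficients.

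Only finitely many summands and orbits meet the $T_i$. Intersecting the resulting subspaces of $F^r$ gives the space in Theorem 1. Certificates are obtained by retracing the reductions, writing each $\gamma-1$ as an $F[G]$-combination of the $\sigma_i-1$. ∎

## 7. An example

Let $x,y$ be additive, let $\kappa\in F^*$, and put $H=\kappa^x/(x!\,y!)$.

*The term $H$ is summable if and only if $\kappa=-1$. In that case every certificate $g$ has a pole on a line $x+y\in\mathbb Z$.*

For $\kappa=-1$, direct calculation gives
$$H=\Delta_\tau U-\Delta_\sigma U,\qquad U=\frac{xy}{x+y-1}\,H.$$

For the remaining assertions, note that $\mathcal C=\mathbb Z^2$ and $\nu=1$. Lemma 6 shows that no direction is degenerate and that no line parallel to an axis is resonant. By Case 1 of Theorem 7, a resonant line passes through $\mathbb Z^2$ and has $\gamma=\sigma\tau$ or $\gamma=\sigma\tau^{-1}$.

By (4), $\rho_\gamma$ must tend to $1$ at infinity along a resonant line. The two quotients are $\kappa/((x+1)(y+1))$ and $\kappa y/(x+1)$, with limits $0$ and $-\kappa$. So we may take $\mathcal R$ to be empty if $\kappa\ne-1$, and to consist of the orbit $x+y\in\mathbb Z$ if $\kappa=-1$.

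Suppose $H=\Delta_\sigma g+\Delta_\tau h$, where either $\kappa\ne-1$ or $g$ has no pole in this orbit. By Theorem 8, all residues of $g$ vanish. By Step 1 of Lemma 9, $g\in N_0+\Delta_\tau M$. The space $N_0$ is spanned over $k$ by the $\tau^jH$ with $j\in\mathbb Z$. Hence $g\equiv u(x)H$ modulo $\Delta_\tau M$ for some $u\in k$.

For any nonzero constant $\kappa'$, the equation
$$\kappa'u(t+1)-(t+1)u(t)=t+1$$
has no rational solution. Indeed, a pole of $u$ at $\alpha$ would force one at $\alpha-1$, and comparing degrees and coefficients excludes polynomials. The case $t=y$, $\kappa'=1$ shows that $H\ne0$ in $V$. Consequently $u(x)$ would have to solve the equation with $t=x$ and $\kappa'=\kappa$, a contradiction.

Thus even a product of two univariate terms can require a denominator in a direction that appears in neither of its quotients.

## References

1. S. A. Abramov, Rational solutions of linear difference and q-difference equations with polynomial coefficients, *Programming and Computer Software* 21 (1995).
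2. S. A. Abramov, M. Petkovšek, On the structure of multivariate hypergeometric terms, *Adv. Appl. Math.* 29 (2002).
3. S. A. Abramov, M. Petkovšek, Rational normal forms and minimal decompositions of hypergeometric terms, *J. Symbolic Comput.* 33 (2002).
4. S. Chen, How to generate all possible rational Wilf–Zeilberger pairs?, arXiv:1802.09798.
5. S. Chen, L. Du, H. Fang, Symbolic summation of multivariate rational functions, arXiv:2204.06968.
6. S. Chen, L. Du, H. Fang, Y. Wang, On the summability problem of multivariate rational functions in the mixed case, arXiv:2602.03289.
7. W. Y. C. Chen, Q.-H. Hou, Y.-P. Mu, A telescoping method for double summations, *J. Comput. Appl. Math.* 196 (2006); arXiv:math/0504525.
8. S. Chen, H. Huang, M. Kauers, Z. Li, A modified Abramov–Petkovšek reduction and creative telescoping for hypergeometric terms, *Proc. ISSAC 2015*.
9. S. Chen, M. Kauers, Some open problems related to creative telescoping, arXiv:1609.03768.
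10. S. Chen, M. F. Singer, On the summability of bivariate rational functions, *J. Algebra* 409 (2014); arXiv:1210.6366.
11. G. E. Andrews, P. Paule, Some questions concerning computer-generated proofs of a binomial double-sum identity, *J. Symbolic Comput.* 16 (1993). (Origin of the question of reducing multiple sums to single sums.)
12. R. W. Gosper, Decision procedure for indefinite hypergeometric summation, *Proc. Natl. Acad. Sci. USA* 75 (1978), 40–42.
13. Q.-H. Hou, R.-H. Wang, An algorithm for deciding the summability of bivariate rational functions, *Adv. Appl. Math.* 64 (2015); arXiv:1408.2473.
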